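# Broadcasting in networks of bounded degree: The optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message is to be spread from one vertex of a graph to all others, and in each round every informed vertex may call one neighbor. If the degrees are at most $d$, a classical counting argument bounds the number of rounds from below in terms of generalized Fibonacci numbers. We show that, for every $d\ge3$ and all large $n$, there is a graph on $n$ vertices which attains this bound from every starting vertex, up to an absolute additive constant. For large $d$ and even $n$ the error is at most one round, and it vanishes unless $n$ is close to a value at which the bound jumps. The graphs are random regular graphs of large girth. The calls come from a multitype branching random walk, which we steer by repeated use of the Lovász local lemma.

## 1. Introduction

### 1.1. Motivation and background

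Broadcasting by telephone is one of the basic models of communication in networks; see the survey [10] and the book [11]. The number of informed vertices can at most double in a round, so that $n$ vertices require $\lceil\log_2n\rceil$ rounds. Networks achieving this have unbounded degrees.

Liestman and Peters [13] and Bermond and Peyrat [3] therefore began the search for the fastest networks of a fixed maximum degree $d$. In such a network a vertex soon runs out of neighbors, and doubling is replaced by a Fibonacci-type recursion. The resulting lower bound was given for degrees three and four in [13], and for general $d$ by Bermond, Hell, Liestman and Peters [2]; see also Capocelli, Gargano and Vaccaro [6]. It plays the part that the Moore bound plays for the diameter. Upper bounds have come from explicit families, such as de Bruijn graphs and graphs compounded from them [2, 3], and from searches among Cayley graphs [7]. To our knowledge, for every $d\ge3$, the known upper and lower bounds differ already in the constant in front of $\log n$.

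In this paper we close the gap. Theorem 1.1 shows that the counting bound is correct up to an additive constant, and Theorem 1.2 shows that for large degrees it is usually exact.

Randomness has been used in broadcasting before. Frieze and Molloy [9] studied optimal broadcasting in random graphs of unbounded degree. Fountoulakis and Panagiotou [8] analyzed random regular graphs in which every vertex calls a uniformly chosen neighbor in each round, a protocol which is slower than the counting bound by a constant factor.

The difficulty in our problem is that a bounded number of spare rounds gives only a bounded number of calls per vertex. Calls placed at random should then be expected to miss some large regions entirely. We let every vertex call its neighbors in random order, and track the conditional expectation of the number of calls that will eventually arrive near each vertex. In each round, the local lemma supplies choices which nearly preserve all these expectations at once. Iterating the local lemma to build a schedule is an idea of Leighton, Maggs and Rao [12], who used it for packet routing. Our estimates for the graph refine the method of growing two neighborhoods until they meet, used by Bollobás and Fernandez de la Vega [5] for the diameter and by Lubetzky and Sly [14] for counting paths.

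### 1.2. The model

Let $G$ be a finite connected graph. Initially one vertex, the *originator*, is informed. In each round every informed vertex may call one uninformed neighbor, which then becomes informed. No vertex takes part in two calls in the same round. The *broadcast time* $b(G)$ is the least $t$ such that, from every originator, some schedule of calls informs all vertices in $t$ rounds. We study
$$b(n,d):=\min\{b(G): G\text{ has }n\text{ vertices and maximum degree at most }d\}.$$
When constructing a schedule we need only ensure that each informed vertex places at most one call per round. Calls to informed vertices, and all but one of several calls to the same vertex, can be dropped.

Throughout, $d\ge3$ and $q:=d-1$. Define
$$F(t):=1+\sum_{j=1}^qF(t-j)\quad\text{for }t\ge0,\qquad F(t):=0\quad\text{for }t<0,$$
and put
$$M(t):=2F(t-1),\qquad \tau(n,d):=\min\{t\ge1:M(t)\ge n\}.$$
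Let $\varphi=\varphi_d$ be the positive solution of $\sum_{j=1}^q\varphi^{-j}=1$. Then $1.6<\varphi<2$, and $\varphi_d\uparrow2$ as $d\to\infty$. The counting bound, recalled in Lemma 2.1, is
$$b(n,d)\ge\tau(n,d)=\log_\varphi n+O(1).$$

### 1.3. Statement of the main results

**Theorem 1.1 (Optimal broadcast time).** *There is an absolute constant $C$ such that, for every $d\ge3$ and all $n\ge n_0(d)$,*
$$\tau(n,d)\le b(n,d)\le\tau(n,d)+C.$$
*In particular, $b(n,d)=\log_{\varphi}n+O(1)$.*

For large degrees the constant can be almost entirely removed.

**Theorem 1.2 (Large degrees).** *For every $\varepsilon\in(0,1)$ there is $d_0(\varepsilon)$ such that, for all $d\ge d_0(\varepsilon)$ and all sufficiently large even $n$,*
$$M(t)\ge(1+\varepsilon)n\quad\Longrightarrow\quad b(n,d)\le t.$$
*In particular, $b(n,d)\le\tau(n,d)+1$ whenever $d$ exceeds an absolute constant and $n$ is even and sufficiently large.*

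For even $n$, the proofs show that both upper bounds hold for almost every $d$-regular graph on $n$ vertices with girth greater than $10^{-3}\log_qn$.

### 1.4. Examples

**Example 1.3 (Small degrees).** For $d=3$ the number $\varphi$ is the golden ratio, and $M(t)$ takes the values $2,4,8,14,24,40,66,\dots$. Theorem 1.1 gives
$$b(n,3)=(1.4404\ldots)\log_2n+O(1).$$
For $d=4$ and $d=5$ the leading constants are $1.1374\ldots$ and $1.0562\ldots$.

**Example 1.4 (Largest networks with a given broadcast time).** Let $B(d,t)$ be the largest order of a graph with maximum degree at most $d$ and broadcast time at most $t$. As $M(t+1)\le2M(t)$, Theorem 1.1 gives
$$2^{-C}M(t)\le B(d,t)\le M(t)\qquad\text{for all large }t.$$
By Theorem 1.2, $\liminf_{t\to\infty}B(d,t)/M(t)$ tends to one as $d\to\infty$.

### 1.5. Overview

Section 2 describes broadcasting on a tree and shows that along most lines of descent the message travels quickly. Section 3 gives pointwise estimates for nonbacktracking walks on our graphs. The main step is Proposition 4.1, which produces a small but evenly distributed informed set with almost no loss of time. Sections 5 and 6 complete this to a broadcast. The Appendix contains a switching lemma and the statements of the standard results we use.

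The phrase "for large $n$" allows dependence on all fixed parameters. Constants $c,C$ are positive and may vary between occurrences. They may depend on $d$ in Section 3, and are absolute elsewhere.

## 2. Properties of the broadcast tree

### 2.1. The counting bound

Consider the rooted tree in which every vertex has $q$ children, and calls them in the $q$ rounds after it is informed. After $t$ rounds exactly $F(t)$ vertices are informed.

We encode the informed vertices which still have a child to call by words in two letters, *move* and *stay*. The root at time zero is the empty word. When the vertex with word $z$ places a call, the recipient gets the word $z$ followed by *move*. The caller, unless it has now finished, gets $z$ followed by *stay*. Thus a *word* means a sequence without $q$ consecutive stays. Its *type* is the number of calls still to be made, that is, $q$ minus the number of stays at its end.

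Give a word of type $i$ the weight $u(i):=\sum_{j=1}^i\varphi^{-j}$, and put $u(0):=0$. Then
$$u(q)=1,\qquad \varphi u(i)=u(q)+u(i-1).$$
Hence the extensions by $m$ letters of a word of type $i$ have total weight $\varphi^mu(i)$. All weights lie in $(\frac12,1]$, and so
$$\text{every word has at most }2\varphi^m\text{ extensions by }m\text{ letters.}\tag{1}$$

**Lemma 2.1.** *For $n\ge2$ we have $b(n,d)\ge\tau(n,d)$. Moreover, for $t\ge1$,*
$$\varphi^t\le M(t)\le\frac2\varphi\,\frac q{q-1}\,\varphi^t .$$

*Proof.* The calls of a schedule form a tree. After the first call, each of the two informed vertices can make at most $q$ further calls, as can every vertex informed later. By induction, such a vertex and its descendants number at most $F(k)$ after $k$ further rounds. Hence at most $2F(t-1)$ vertices are informed in $t$ rounds.

In the tree above, the types of the words of length $t$ sum to $qF(t)-(F(t)-1)$, and their weights sum to $\varphi^t$. Since $i/q\le u(i)\le1$, we get $\frac{q-1}qF(t)\le\varphi^t\le F(t)$. It remains to note that $F(t)\le2F(t-1)=M(t)$. ∎

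### 2.2. Swift words

Let $J$ have the law $\mathbb P(J=j)=\varphi^{-j}$ on $\{1,\dots,q\}$, and put $\mu:=\mathbb EJ$. We have
$$\mu\le2.05\qquad\text{and}\qquad\frac{\log q}{\mu\log\varphi}\ge1.04.\tag{2}$$
Indeed, for $q=2,3,4$ we have $\mu<1.77$, and the ratio equals $1.042\ldots$, $1.114\ldots$ and $1.196\ldots$, respectively. For $q\ge5$ we have $\varphi>1.96$. As $\mathbb P(J\ge j)\le\varphi^{1-j}$, this gives $\mu\le\varphi/(\varphi-1)<2.05$, and the ratio exceeds $\log5/(2.05\log2)>1.1$.

We fix
$$a:=0.99/\mu,\qquad\theta:=q^{-1/200}.$$
Given positive integers $T$ and $w_0$, define the *window length*
$$w(s):=w_0+\lfloor\sqrt{T-s}\rfloor,\qquad0\le s\le T.$$
A word of length $T$ is *swift* if, whenever $m\ge w(s)$ and $s+m\le T$, at least $am$ of its letters in positions $s+1,\dots,s+m$ are moves.

**Lemma 2.2.** *Let $\eta>0$. If $w_0$ is sufficiently large in terms of $\eta$ alone, then there are at least $(1-\eta)\varphi^T$ swift words.*

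*Proof.* Place moves at the points of a renewal process whose gaps are distributed as $J$, and stays elsewhere. The first $T$ letters form a given word of type $i$ with probability $\varphi^{-T}u(i)\le\varphi^{-T}$. It suffices to show that this random word is swift with probability at least $1-\eta$.

Given the first $s$ letters, the waiting time $J_1$ for the next move satisfies $\mathbb P(J_1=j)\le2\mathbb P(J=j)$. The later gaps $J_2,J_3,\dots$ are independent copies of $J$. Since $\varphi>1.6$, we have $\mathbb Ee^{yJ}\le e^{y\mu+Cy^2}$ for $0\le y\le1/4$. The probability of fewer than $am$ moves among the next $m$ letters is therefore at most
$$\mathbb P(J_1+\dots+J_{\lceil am\rceil}>m)\le2\exp\big(\lceil am\rceil(y\mu+Cy^2)-ym\big)\le Ce^{-cm},$$
on taking $y$ to be a small absolute constant. Summing over $m\ge w(s)$ and over $s$ gives at most $Ce^{-cw_0}$. ∎

## 3. Properties of random regular graphs of large girth

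A walk is *nonbacktracking* if it never traverses an edge and immediately returns along it. In a $d$-regular graph, let $P_\ell(e,v)$ be the probability that a uniformly chosen nonbacktracking walk with $\ell$ edges, the first being the directed edge $e$, ends at $v$. Put
$$\kappa:=10^{-3},\qquad g:=\lfloor\kappa\log_qn\rfloor,\qquad\xi:=n^{-\kappa/30}.$$

**Proposition 3.1.** *There is an absolute constant $A\ge2$ with the following property. Fix $d\ge3$, let $n$ be even, and let $G$ be uniformly distributed among the $d$-regular graphs on $n$ labeled vertices with girth greater than $g$. With probability tending to one, the following hold for all directed edges $e$ and vertices $v$:*

(a) *$P_\ell(e,v)\le A/n+q^2(\theta/\varphi)^m$ whenever $m\ge1$ and $\ell\ge am$;*

(b) *$P_\ell(e,v)\ge(1-\xi)/n$ whenever $\ell\ge1.01\log_qn$;*

(c) *the adjacency matrix has norm at most $3q^{1-\kappa/40}$ on the vectors with sum zero.*

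We use the pairing model, in which each vertex carries $d$ half-edges and all half-edges are paired uniformly at random. Write $\mathbb P$ for its law, and $\mathbb P_*$ for this law conditioned on there being no cycles of length at most $g$, including loops and double edges. Under $\mathbb P_*$ the graph has the required distribution. By Fact A.2,
$$\mathbb P_*(\cdot)\le\exp(Cn^\kappa)\,\mathbb P(\cdot).\tag{3}$$
By Lemma A.1, when at most $n^{3/4}$ pairs have been revealed under $\mathbb P_*$, any specified further pair is present with conditional probability at most $1/n$.

In this section all walks are nonbacktracking, and $j:=\lceil0.501\log_qn\rceil$. The *cycle rank* of a graph is the number of its edges outside a spanning forest.

### 3.1. Upper bounds

**Lemma 3.2.** *There is a constant $K$ such that, with high probability, any two vertices $u,v$ are joined by at most $K$ walks of length at most $0.6\log_qn$.*

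*Proof.* A walk from $u$ is specified by saying which available half-edge to take at each step. There are at most $Cn\cdot n^{6.6}$ ways to specify a vertex and at most eleven walks from it of the permitted lengths. Reveal the pairs along these walks. The cycle rank of their union is the number of newly revealed pairs leading to a vertex already visited. It is at least ten with probability at most $(C\log n)^{20}n^{-10}$. So, with high probability, all such unions have cycle rank at most nine.

It follows that the union $H$ of all permitted walks from $u$ to $v$ has cycle rank at most nine. Otherwise, select walks one at a time, each containing a new edge. Each walk after the first raises the cycle rank, so at most eleven walks would give rank at least ten.

Fix a spanning tree of $H$. A walk from $u$ to $v$ in $H$ is determined by the sequence of directed edges it uses outside this tree. There are at most eighteen such directed edges. By the girth condition, none recurs within $g$ steps, so these sequences have bounded length. ∎

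**Lemma 3.3.** *There is a constant $A_d$ such that, with high probability,*
$$P_\ell(e,v)\le q^{1-0.99\ell}\quad\text{for }\ell\le2j+1,\qquad P_\ell(e,v)\le A_d/n\quad\text{for }\ell\ge2j+1.$$

*Proof.* Fix $u,v$ and reveal, breadth first, all pairs at vertices within distance $j$ of $u$ or $v$. There are at most $Cq^j$ steps. Each leads to a previously discovered vertex with conditional probability at most $Cq^j/n$. By Chernoff's bound, with probability $1-o(n^{-2})$, the revealed graph has cycle rank at most $Cn^{0.002}$.

Let $1\le\ell\le2j+1$, and let $H$ be the union of the walks of length $\ell$ from $u$ to $v$, which we may assume nonempty. This is a connected subgraph of the revealed graph, so its cycle rank $\rho$ is at most $Cn^{0.002}$. Only $u$ and $v$ can have degree one in $H$. Hence at most $2\rho$ vertices have degree three or more. These vertices, together with $u$ and $v$, cut $H$ into at most $3\rho+1$ segments.

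Each of our walks is determined by the oriented segment containing its $\lceil\ell/2\rceil$th edge, and by its parts before and after that traversal of the segment. These parts have length at most $j$. By Lemma 3.2 the number of walks is at most
$$2(3\rho+1)K^2\le Cn^{0.002}.$$
For $\ell=2j+1$ this gives $P_\ell(e,v)\le A_d/n$, and the Markov property extends the bound to larger $\ell$.

For $\ell\le2j+1$ and large $n$, the number of walks is at most $q^{0.01\ell}$. Indeed, it is at most one if $\ell\le g/2$, at most $K$ if $\ell\le0.6\log_qn$, and at most $Cn^{0.002}$ in the remaining range. Division by $q^{\ell-1}$ completes the proof. ∎

### 3.2. Lower bounds

**Lemma 3.4.** *Let $\ell_0:=2j+1+\lfloor g/2\rfloor$. With high probability, for all directed edges $e,f$, the random walk with first edge $e$ has $\ell_0$th edge $f$ with probability at least $(1-\xi)/(dn)$.*

*Proof.* Fix half-edges $h,h'$ at distinct vertices. Declare these two vertices discovered, and let $\{h,h'\}$ be generation zero. For $i=0,\dots,j-1$, reveal in turn the partner of each half-edge of generation $i$ which is still unpaired. If the partner lies at a new vertex, the other $q$ half-edges there join generation $i+1$. Otherwise call the step *bad*.

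Let $X$ and $X'$ be the sets of half-edges of generation $j$ which descend from $h$ and $h'$, respectively, and remain unpaired. Each has at most $q^j$ elements, and a bad step in generation $i$ causes a total loss of at most $2q^{j-i}$ elements.

Under $\mathbb P_*$ a step is bad with conditional probability at most $Cn^{-0.499}$. By Chernoff's bound, with probability $1-o(n^{-2})$, every generation $i\ge g/10$ has at most $q^in^{-\kappa/20}$ bad steps. If the vertices of $h,h'$ are at distance greater than $g/4$, then the girth condition excludes bad steps in earlier generations. For all such $h,h'$ we thus have, with high probability,
$$|X|,|X'|\ge(1-2jn^{-\kappa/20})q^j.\tag{4}$$

Now work under the unconditioned law $\mathbb P$, given an exploration satisfying (4). Reveal the partners of the elements of $X$ in turn. Except with probability $\exp(-cn^{0.01})$, fewer than $n^{0.01}$ of these steps end in $X\cup X'$, and then there are at least $|X|-n^{0.01}$ steps. Until that limit is reached, each step ends in $X'$ with probability at least $(|X'|-n^{0.01})/(dn)$. Since $q^{2j}/n\ge n^{0.002}$, Chernoff's bound shows that there are at least
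$$(1-n^{-\kappa/25})\frac{q^{2j}}{dn}$$
pairs between $X$ and $X'$, except with probability $\exp(-n^{0.0015})$. By (3) and a union bound, with high probability under $\mathbb P_*$ this holds for all $h,h'$ satisfying (4).

Each pair between $X$ and $X'$ gives a different walk of length $2j+1$, leaving through $h$ and arriving through $h'$. Hence, if the tail of $e$ and the head of $f$ are at distance greater than $g/4$, the $(2j+1)$th edge equals $f$ with probability at least $(1-n^{-\kappa/25})/(dn)$.

For arbitrary $e$, the position after $\lfloor g/2\rfloor$ steps is uniform on $q^{\lfloor g/2\rfloor-1}$ vertices. At most $Cq^{g/4}$ of them lie within distance $g/4$ of the head of $f$. Applying the preceding bound from the other positions proves the lemma. ∎

*Proof of Proposition 3.1.* Since $\ell_0\le1.003\log_qn$ for large $n$, part (b) follows from Lemma 3.4 and the Markov property.

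By (2) we have $\varphi q^{-0.99a}\le q^{-0.018/\mu}\le\theta$. So Lemma 3.3 gives (a) with $A_d$ in place of $A$. To make the constant absolute, suppose that $q\ge100$. By Lemma 3.4 the law of the $\ell_0$th edge is a mixture giving weight $1-\xi$ to the uniform law, which is stationary. Hence, for $\ell\ge\ell_0+2j$,
$$P_\ell(e,v)\le(1+\xi A_d)/n\le2/n.$$
For smaller $\ell$ we have $\ell\le2.01\log_qn$, and Lemma 3.3 gives $P_\ell(e,v)\le q^{1-\ell/3}$ for large $n$. Moreover, $\varphi q^{-a/3}\le2q^{-0.16}\le\theta$. Thus (a) holds with $A:=\max\{2,A_3,\dots,A_{100}\}$.

For (c), recall that the matrix counting walks of length $\ell$ is the polynomial $p_\ell$ of the adjacency matrix, where
$$p_0=1,\quad p_1=x,\quad p_2=x^2-d,\quad p_{k+1}=xp_k-qp_{k-1}\quad(k\ge2).$$
If $|x|\ge2\sqrt d$, induction gives $|p_{k+1}(x)|\ge\frac{|x|}2|p_k(x)|$. Take $\ell=\lceil1.01\log_qn\rceil$. After division by $dq^{\ell-1}$, the matrix counting walks is doubly stochastic with entries at least $(1-\xi)/n$. Its norm on the vectors with sum zero is therefore at most $\xi$. So every adjacency eigenvalue $x$ on this space satisfies
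$$|x|<2\sqrt d\qquad\text{or}\qquad(|x|/2)^\ell\le\xi dq^{\ell-1}.$$
Either alternative gives (c) for large $n$. ∎

## 4. The steered branching random walk

From now on $G$ is a $d$-regular graph on $n$ vertices, of girth greater than $g$, satisfying (a)–(c) of Proposition 3.1. Given $w_0$, put $r:=w_0^2$, and let $\Sigma(x)$ be the set of vertices at distance exactly $r$ from $x$. For large $n$ it has $N:=dq^{r-1}$ elements.

**Proposition 4.1 (An evenly distributed informed set).** *For every $\eta\in(0,1/5)$ there is an integer $w_*(\eta)$ such that the following holds for all $d\ge3$, all $w_0\ge w_*(\eta)$ and all large $n$. Suppose that the integer $T$ is such that $\delta:=\varphi^T/n$ satisfies*
$$\theta^{w_0/8}\le\delta\le\frac{\eta}{21A^2}.\tag{5}$$
*Then, from every originator, there is a schedule of $T$ rounds whose informed set $S$ satisfies*
$$|S\cap\Sigma(x)|\ge(1-4\eta)\delta N\qquad\text{for every vertex }x.$$

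It is essential for Theorem 1.2 that $w_*$ does not depend on $d$. Throughout this section, $w_0$ is assumed large in terms of $\eta$ only.

### 4.1. Particles and collisions

The *particles at time $s$* are the prefixes of length $s$ of swift words. Each particle has a position $v$ and a set $R$ of edges leaving $v$, where $|R|$ is its type. The initial particle sits at the originator and is given any $q$ of the edges there.

In each round every particle independently *selects* a uniform element $e$ of its set $R$. Its extension by *stay* has position $v$ and set $R\setminus\{e\}$. Its extension by *move* sits at the head of $e$, and is given the $q$ edges there other than the reverse of $e$. Extensions which are not prefixes of swift words are discarded. Let $\mathcal F_s$ be generated by the first $s$ rounds.

A particle *collides* if another particle has the same position at the same time. It is *clean* if neither it nor any of its ancestors collides. Particles continue to evolve whether or not they are clean.

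Every realization yields a schedule: in round $s+1$, the position of each clean particle at time $s$ calls along the selected edge. Clean particles have distinct positions, and by induction these positions are informed. So we seek a realization with many clean particles in each $\Sigma(x)$ at time $T$.

We use two observations.

*Separation.* Every line of descent traces a nonbacktracking walk. If two lines split when a particle selects $e$, then one walk continues along $e$ and the other never does so at that point. Distinct nonbacktracking walks of length at most $g/2$ from one vertex have distinct endpoints. Consequently, for $g/2$ rounds, descendants of one particle cannot collide with each other. In fact, during these rounds, the sets of vertices accessible to two lines which have split are disjoint.

*First moments.* Given $\mathcal F_s$, the position of a specified descendant of a particle at time $s$ is the endpoint of a nonbacktracking random walk. Its first edge is uniform in $R$, and its length is the number of moves made. Hence (1), swiftness and Proposition 3.1(a) show that, for $m\ge w(s)$, the expected number of descendants of this particle at a given vertex at time $s+m$ is at most
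$$\psi(m):=2A\varphi^m/n+2q^2\theta^m.\tag{6}$$

Put $s_0:=\lceil T^{2/3}\rceil$. Since $T=\log_\varphi n+O(1)$, we have $w(s)=o(s_0)$ and $s_0=o(g)$. For $s\ge s_0$, $w(s)\le m\le T-s$ and large $n$, it follows that
$$\psi(m)\le2A\varphi^{-s_0}+2q^2\theta^m\le3q^2\theta^{w(s)}.\tag{7}$$

### 4.2. Two invariants

Let $\sigma(s):=\min\{T,s+w(s)\}$, and note that $\sigma(s+1)-\sigma(s)\in\{0,1\}$. Define
$$O_s(v,s'):=\mathbb E\big[\#\{\text{particles at }v\text{ at time }s'\}\,\big|\,\mathcal F_s\big],$$
$$Y_s(x):=\mathbb E\big[\#\{\text{particles in }\Sigma(x)\text{ at time }T\text{ whose ancestor at time }\sigma(s)\text{ is clean}\}\,\big|\,\mathcal F_s\big].$$
Thus $Y_s$ accounts for collisions up to one window ahead, and $Y_T(x)$ is the number of clean particles in $\Sigma(x)$ at time $T$.

The errors we allow are
$$\epsilon_s:=\theta^{w(s)/4},\qquad E_s:=\sum_{i=s_0}^s\epsilon_i.$$
Since $\theta\le2^{-1/200}$, the lower bound in (5) gives
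$$\sum_{s=s_0}^TE_s\le\theta^{w_0/4}\sum_{k\ge0}(k+1)\theta^{\lfloor\sqrt k\rfloor/4}\le C\theta^{w_0/4}\le\eta\delta.\tag{8}$$
Put
$$U_s(s'):=2A\varphi^{s'}/n+E_s,\qquad L_s:=3A\delta\sum_{\substack{s_0\le i<s\\ \sigma(i+1)>\sigma(i)}}U_i(\sigma(i+1)).$$
The values $\sigma(i+1)$ in this sum are distinct, and $\varphi/(\varphi-1)<3$. So (5) and (8) imply, for $s'\le T$,
$$U_s(s')\le3A\delta\le1,\qquad L_T\le3A\delta\cdot7A\delta\le\eta\delta.\tag{9}$$

For $s_0\le s\le T$, call a history of the first $s$ rounds *good* if
$$O_s(v,s')\le U_s(s')\qquad\text{for all }v\text{ and }s+w(s)\le s'\le T,\tag{10}$$
$$Y_s(x)\ge\big((1-2\eta)\delta-E_s-L_s\big)N\qquad\text{for all }x.\tag{11}$$

**Lemma 4.2.** *For large $n$, every history of the first $s_0$ rounds is good.*

*Proof.* Let $s'=s_0+m\le T$ with $m\ge w(s_0)$. If $s'\le g/2$, then by separation at most one particle at time $s_0$ can have a descendant at $v$ at time $s'$. Hence $O_{s_0}(v,s')\le\psi(m)\le\epsilon_{s_0}$, by (7).

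If $s'>g/2$, we sum Proposition 3.1(a) over the at most $2\varphi^{s'}$ particles at time $s'$, and get
$$O_{s_0}(v,s')\le2A\varphi^{s'}/n+2q^2\varphi^{s_0}\theta^m.$$
Here $m$ is of order $\log n$, while $s_0$ and $w(s_0)$ are $o(\log n)$. So the last term is at most $\epsilon_{s_0}$. This proves (10).

Since $\sigma(s_0)\le g/2$, all particles at time $\sigma(s_0)$ are clean. By (2), the number of moves of a swift word after time $s_0$ is at least
$$a(T-s_0)\ge(0.99\cdot1.04-o(1))\log_qn\ge1.01\log_qn.$$
Lemma 2.2 and Proposition 3.1(b) now give $Y_{s_0}(x)\ge(1-\eta)\varphi^T(1-\xi)N/n$, which implies (11). ∎

The next lemma bounds the cost of moving the window forward.

**Lemma 4.3.** *If $s_0\le s<T$ and the history up to time $s$ is good, then*
$$\mathbb E[Y_{s+1}(x)\mid\mathcal F_s]\ge Y_s(x)-(L_{s+1}-L_s)N.$$

*Proof.* If $\sigma(s+1)=\sigma(s)$, there is equality. Otherwise $s':=\sigma(s+1)=s+w(s)+1\le T$. The loss is at most the expected number of particles in $\Sigma(x)$ at time $T$ whose ancestor at time $s'$ collides.

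Fix a particle $z$ at time $T$, and let $p$ be its ancestor at time $s$. By separation, the ancestor of $z$ at time $s'$ can collide only with particles not descending from $p$. Given $\mathcal F_s$, these are independent of the descendants of $p$. So, conditionally on the whole evolution of the descendants of $p$, the collision has probability at most $\max_vO_s(v,s')\le U_s(s')$.

Summing over $z$, the loss is at most
$$U_s(s')\sum_{v\in\Sigma(x)}O_s(v,T)\le U_s(s')\cdot3A\delta N.\qquad∎$$

### 4.3. Steering one round

Fix $s_0\le s<T$ and condition on a good history up to time $s$. Write $w:=w(s)$ and $k:=T-s$. The quantities $O_{s+1}$ and $Y_{s+1}$ are then functions of the independent selections made by the particles at time $s$.

**Lemma 4.4.** *For all vertices $v,x$ and all $s+w\le s'\le T$, each of the events*
$$\{O_{s+1}(v,s')>O_s(v,s')+\epsilon_s\},\qquad\{Y_{s+1}(x)<\mathbb E[Y_{s+1}(x)\mid\mathcal F_s]-\epsilon_sN\}$$
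*has conditional probability at most $\exp(-q^{w/800})$.*

*Proof.* A nonnegative function of one selection is at most $q$ times its mean, since the selection is uniform on at most $q$ values.

*The first event.* The variable $O_{s+1}(v,s')$ is a sum of independent contributions, one from each particle $p$ at time $s$. Their means $o_p$ satisfy $o_p\le3q^2\theta^w$ by (7), and $\sum_po_p=O_s(v,s')\le1$ by (9) and (10). Hoeffding's inequality bounds the probability by
$$\exp\Big(-\frac{2\epsilon_s^2}{3q^4\theta^w}\Big)=\exp\Big(-\tfrac23q^{w/400-4}\Big)\le\exp(-q^{w/800}).$$

*The second event.* Write $Y_{s+1}(x)=\sum_py_p$, where $y_p$ is the contribution of the descendants of $p$. Only clean particles $p$ at time $s$ contribute, and all sums below run over these. Let $h_p$ be the expected number, given $\mathcal F_s$, of descendants of $p$ in $\Sigma(x)$ at time $T$. Then $0\le y_p\le qh_p$. We claim that
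$$\sum_ph_p^2\le q^{-20w}N^2.\tag{12}$$

Suppose first that $k\ge w_0^{3/2}$, so that $w\le2k^{2/3}\le k$. Then $h_p\le N\psi(k)$ by (6), and $\sum_ph_p\le N$ by (10). Moreover,
$$\psi(k)\le2A\varphi^{-s_0}+2q^{2-k/200}\le q^{-20w},$$
because $w=o(s_0)$ and $k/w\ge\sqrt{w_0}/2$. This gives (12).

Suppose next that $k<w_0^{3/2}$, so that $w\le2w_0$. We have $h_p\le2^k$. Clean particles occupy distinct positions, so at most $d^{k+1}$ of them lie within distance $k$ of any given vertex. Hence $\sum_ph_p\le Nd^{k+1}2^k$. Using $d\le q^2$ and $N\ge q^r$, we obtain
$$N^{-2}\sum_ph_p^2\le q^{4k+2-r}\le q^{-20w},$$
as $r=w_0^2$. This proves (12) in both cases.

The variables $y_p$ are dependent, but only locally. Since $\sigma(s+1)\le s+w+1$, the value of $y_p$ depends only on the selections of particles within distance $2w+2$ of $p$. Color the clean particles greedily with $\chi:=d^{4w+5}$ colors, so that particles of equal color are more than $4w+4$ apart. Within each color class the $y_p$ are independent.

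If the second event occurs, the sum over some class falls below its mean by more than $\epsilon_sN/\chi$. By Hoeffding's inequality, (12) and $\chi\le q^{8w+10}$, this has probability at most
$$\chi\exp\Big(-\frac{2\epsilon_s^2q^{20w}}{\chi^2q^2}\Big)\le\chi\exp(-q^w)\le\exp(-q^{w/800}).\qquad∎$$

**Lemma 4.5.** *Every good history up to time $s<T$ extends to a good history up to time $s+1$.*

*Proof.* Attach each event of Lemma 4.4 to its vertex $v$ or $x$. At most $k+1$ events are attached to any vertex.

An event of the first kind depends only on particles within distance $k$ of $v$. For the second kind, $y_p$ vanishes unless $p$ is within distance $k+r$ of $x$, and $y_p$ depends only on particles within distance $2k$ of $p$. So each event is determined by the selections within distance $3k+r$ of its vertex.

As $k\le w^2$ and $r\le w^2$, each event shares variables with at most
$$(k+1)d^{6k+2r+1}\le q^{20w^2}$$
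events, itself included. We have $e\,q^{20w^2}\exp(-q^{w/800})\le1$ for all $q\ge2$ once $w$ exceeds an absolute constant. By the local lemma, there are selections for which none of the events occurs.

For these selections, (10) holds at time $s+1$ because $s+1+w(s+1)\ge s+w$ and $\epsilon_s\le\epsilon_{s+1}$. Together with Lemma 4.3, the latter inequality also gives (11). ∎

*Proof of Proposition 4.1.* By Lemmas 4.2 and 4.5 there is a good history up to time $T$. By (8), (9) and (11), every $\Sigma(x)$ then contains at least $(1-4\eta)\delta N$ clean particles. Their positions are distinct, and are informed by the associated schedule. ∎

## 5. Proof of Theorem 1.2

We first choose constants depending only on $\varepsilon$. Put $\eta:=\varepsilon/20$, $w_0:=w_*(\eta)$ and $r:=w_0^2$. Choose an integer $L\ge r+1$ with $4\cdot1.6^{-L}\le\eta/(21A^2)$, and put $\alpha:=\varepsilon2^{-L}/16$.

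Let $d$ be large in terms of these constants, and let $G$ be as in Section 4. By Proposition 3.1(c), its adjacency matrix has norm $\lambda<\alpha d/2$ on the vectors with sum zero. The expander mixing lemma then shows that
$$\text{any two disjoint sets of at least }\alpha n/2\text{ vertices are joined by an edge.}\tag{13}$$

Moreover, there is a set $D$ in which every vertex of $G$ has between $\alpha d$ and $3\alpha d$ neighbors. To see this, include vertices independently with probability $2\alpha$. The requirement fails at a given vertex with probability at most $2e^{-c\alpha d}$, and each such event shares variables with at most $d^2$ others. So the local lemma applies. Counting edges gives $|D|\le3\alpha n$.

We may assume that $t$ is minimal with $M(t)\ge(1+\varepsilon)n$. Fix an originator. The schedule has three phases.

*First phase: $T:=t-L$ rounds.* For large $d$, Lemma 2.1 gives
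$$\frac{1+\varepsilon}{1+\eta}\,n\le\varphi^t\le2M(t-1)\le4n.$$
Thus $\delta=\varphi^T/n$ satisfies (5), provided that $d$ is so large that $\theta^{w_0/8}\le2^{-L}$. Also, $(1-4\eta)\delta\ge(1+\varepsilon/2)2^{-L}$. By Proposition 4.1 we can inform a set $S$ with
$$|S\cap\Sigma(x)|\ge(1+\varepsilon/2)2^{-L}N\quad\text{for all }x.\tag{14}$$
Averaging over $x$ gives $|S|\ge(1+\varepsilon/2)2^{-L}n$.

*Second phase: $L-1$ rounds.* We inform all of $D$ while the informed set continues to double, up to a small error.

Consider the network with nodes $(y,i)$, for $y\in V(G)$ and $0\le i\le r$, and with an arc from $(y,i)$ to $(y',i+1)$ whenever $y$ and $y'$ are adjacent. For each $x\in D$, send one unit of flow to $(x,r)$, divided equally among the shortest paths from the vertices of $S\cap\Sigma(x)$. By (14) each path carries at most $2^L/N$.

Let $i<r$. From a vertex $y$ there are at most $(d/q)q^{r-i-1}\cdot3\alpha d$ nonbacktracking walks of length $r-i$ which end in $D$. Each extends backward to length $r$ in $q^i$ ways. So at most $5\alpha N$ of our paths pass through $(y,i)$, and the flow there is at most $5\alpha2^L<1$.

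By the integrality of maximum flows with unit node capacities, there are $|D|$ node-disjoint paths from $S\times\{0\}$ onto $D\times\{r\}$. We pass the message along these paths during the first $r$ rounds of the phase. This informs $D$ and occupies $|D|$ callers in each of those rounds.

In every round of the phase, the informed vertices not so occupied call along a maximal matching into the uninformed vertices. By (13), fewer than $\alpha n$ vertices are left unmatched on at least one of the two sides. So if $I$ vertices are informed before the round, then at least
$$\min\{2I-4\alpha n,\ (1-\alpha)n\}$$
are informed after it. At the end of the phase the number of informed vertices is therefore at least
$$\min\{2^{L-1}(|S|-4\alpha n),\ (1-\alpha)n\}\ge(1/2+\varepsilon/8)n.$$

*Third phase: one round.* We match all uninformed vertices to informed neighbors by Hall's theorem. Suppose that a set $Y$ of uninformed vertices has a set $Z$ of informed neighbors with $|Z|<|Y|$. Since $D$ is informed, the expander mixing lemma gives
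$$\alpha d|Y|\le e(Y,Z)\le d|Y|^2/n+\lambda|Y|,$$
and so $|Y|\ge\alpha n/2$. The informed vertices outnumber the uninformed ones by at least $\varepsilon n/4$. Hence at least $\varepsilon n/4$ informed vertices lie outside $Z$, and none of them is adjacent to $Y$. This contradicts (13).

The schedule takes $T+(L-1)+1=t$ rounds, which proves the first assertion. For large $d$, Lemma 2.1 also gives $M(t+1)\ge\varphi^{t+1}\ge\frac32M(t)$ for all $t\ge1$. The second assertion follows by taking $\varepsilon=1/2$. ∎

## 6. Proof of Theorem 1.1

The lower bound is Lemma 2.1. For the upper bound, first let $n$ be even. By Theorem 1.2 only finitely many degrees remain, so it suffices to obtain an additive constant depending on $d$.

Fix $d$, and put $\eta:=1/8$ and $\delta_0:=\eta/(21A^2)$. Choose $w_0\ge w_*(\eta)$ with $\theta^{w_0/8}\le\delta_0/2$. As $\varphi<2$, for large $n$ there is an integer $T$ with $\delta_0/2\le\varphi^T/n\le\delta_0$. By Proposition 4.1, after $T$ rounds every vertex is within distance $r$ of an informed vertex.

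In $d$ further rounds, every currently informed vertex can call all its neighbors. Repeating this $r$ times informs the whole graph. Lemma 2.1 gives $n\le M(\tau(n,d))\le\varphi^{\tau(n,d)+2}$, and hence
$$b(G)\le T+dr\le\tau(n,d)+2+dr.$$

Now let $n$ be odd. Take such a graph $G$ on $n-1$ vertices, and subdivide an edge $uv$ by a new vertex $z$. A schedule for $G$ uses this edge at most once. If it does, we relay the call through $z$ and delay all calls descending from it by one round. If it does not, we inform $z$ in one extra round. If $z$ is the originator, it first calls $u$, and we then follow the schedule for $u$. Thus $b(n,d)\le b(G)+2$. Since $\tau(n-1,d)\le\tau(n,d)$, the theorem follows. ∎

## Appendix

**Lemma A.1 (Switching).** *Let $n$ be large, and let $\Pi$ be a set of at most $n^{3/4}$ pairs which is present with positive $\mathbb P_*$-probability. If $h\ne h'$ are half-edges not used by $\Pi$, then*
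$$\mathbb P_*(h\text{ is paired with }h'\mid\Pi\text{ is present})\le1/n.$$

*Proof.* Take a pairing of girth greater than $g$ which contains $\Pi$ and $hh'$. Choose an ordered pair $(f,f')$ of paired half-edges outside $\Pi$, whose vertices are at distance greater than $g$ from those of $h$ and $h'$. There are $dn-o(n)\ge n$ choices. Replace $hh'$ and $ff'$ by $hf$ and $h'f'$.

Any new cycle contains an old path of one of two kinds. The path either joins an end of $hh'$ to an end of $ff'$, or joins the two ends of $hh'$ without using that edge. In both cases it has length at least $g$. So the new pairing has girth greater than $g$, and it still contains $\Pi$.

The original pairing and $(f,f')$ can be recovered from the new partners of $h$ and $h'$. Hence the admissible pairings containing $\Pi$ are at least $n$ times as numerous as those which also contain $hh'$. ∎

**Fact A.2.** For fixed $d$, the pairing model is simple with probability bounded away from zero, and conditionally on this it is uniform among $d$-regular graphs [4]. If $q^{2g-1}=o(n)$, a uniform $d$-regular graph has girth greater than $g$ with probability
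$$\exp\Big(-\sum_{i=3}^g\frac{q^i}{2i}+o(1)\Big),$$
by McKay, Wormald and Wysocka [15].

**Fact A.3.** We use the following standard inequalities; see [1], and [16] for the first.

- *Hoeffding.* A sum of independent variables with values in $[0,c_i]$ exceeds its mean by $y$ with probability at most $\exp(-2y^2/\sum_ic_i^2)$. The same bound holds for falling short by $y$.
- *Chernoff.* A binomial variable $X$ with mean $\nu$ satisfies $\mathbb P(|X-\nu|\ge y\nu)\le2e^{-y^2\nu/3}$ for $0\le y\le1$, and $\mathbb P(X\ge y)\le2^{-y}$ for $y\ge6\nu$.
- *Local lemma.* Consider finitely many events determined by independent variables. Suppose that each has probability at most $p$ and shares variables with at most $\Delta$ events, itself included. If $ep\Delta\le1$, then with positive probability none occurs.
- *Expander mixing lemma.* If the adjacency matrix of a $d$-regular graph has norm $\lambda$ on the vectors with sum zero, then all vertex sets $Y,Z$ satisfy $\big|e(Y,Z)-d|Y||Z|/n\big|\le\lambda\sqrt{|Y||Z|}$.
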